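# Inter-site Coulomb interaction and t–J models with arbitrary J/t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a strong-coupling expansion whose error per site is bounded uniformly in the volume, we prove that inter-site repulsion can turn a single-band Hubbard model into the $t$–$J$ model with any prescribed ratio $J/t$, in any dimension and at any doping. The Hubbard model is static and translation invariant. Its interactions are repulsive and of finite range, and the inter-site repulsion exceeds the on-site one. The singly and doubly occupied sites of the resulting charge density wave (CDW) act as spins and holes. The low-lying spectrum, the free energy and the equilibrium states converge to those of the $t$–$J$ model. We also treat a doped Mott chain next to the CDW instability, where the on-site repulsion is the largest. There a second-neighbor repulsion keeps the ratio of exchange to hole hopping finite as $t/U\to0$.

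---

The $t$–$J$ model is normally derived by expanding the Hubbard model in $t/U$ [1,2]. Since this gives $J/t=4t/U$, the derivation is accurate only when $J/t$ is small. Eder, van den Brink and Sawatzky [3] proposed that a nearest-neighbor repulsion $V$ lifts this restriction. On small rings they found $J\approx4t^2/(U-V)$ up to the CDW instability at $V\approx U/2$ [4], and reached $J/t\approx0.8$. That value is a fit at intermediate coupling. The systematic expansion of the same model [5] again has small $J/t$ wherever it is controlled.

Large ratios have since been derived with additional ingredients: a periodic drive [6], phonons [7], direct dipolar spin interactions [8], or the site-dependent couplings of general simulation schemes [9]. Here we show that static repulsion within one band is enough. Every $J/t$ can be reached, in every dimension, with an error that can be made arbitrarily small.

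It is useful to see first what cannot work. Take a ring with nearest-neighbor hopping $t$ and any translation-invariant density-density interaction. By the $f$-sum rule [10], the first frequency moment of $S^{zz}(q,\omega)$ is $\frac t4(1-\cos q)\langle\mathcal T\rangle$, where $\mathcal T=\sum_\sigma(c^\dagger_{1\sigma}c_{2\sigma}+\mathrm{H.c.})$. Let $\rho_1$ and $\rho_2$ be the probabilities that one or both ends of the bond are not singly occupied. Then $\rho_1+2\rho_2=2\delta$, where $\delta$ is the fraction of such sites. The operator $\mathcal T$ has norm 1 on states with one or three electrons, and it connects the singlet to the hole–doublon states with amplitude 2. Hence
$$\langle\mathcal T\rangle\le\rho_1+4\sqrt{\rho_2}\le4\sqrt\delta .$$
The corresponding moment of the Heisenberg chain is $\frac23(\ln2-\frac14)J(1-\cos q)$. A spin spectrum containing that of the Heisenberg chain therefore requires $\delta\ge0.087\,(J/t)^2$. The local moments cannot become sharp at a fixed ratio of $J$ to the *bare* hopping. A controlled realization has to slow down the carriers instead. We write $t^*$ for their hopping amplitude.

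We work on a $d$-dimensional torus with $N=L^d$ sites and $N_e$ electrons. Let $a$ be an even integer dividing $L$, and let $|r|$ denote the maximum norm. We consider
$$
H=-\sum_{x,e,\sigma}\Big(\sum_{p}t_p\,c^\dagger_{x+pe,\sigma}c_{x\sigma}+t'c^\dagger_{x+ae,\sigma}c_{x\sigma}+\mathrm{H.c.}\Big)+U\sum_xn_{x\uparrow}n_{x\downarrow}+\sum_{\{x,y\}}V(x-y)\,n_xn_y .\tag{1}
$$
Here $e$ runs over the $d$ unit vectors, $p=1,3,\dots,a-1$, the $t_p$ are real, and
$$
V(r)=\begin{cases}V,&0<|r|<a,\\ V',&r=\pm ae,\\ V'',&|r|=a,\ r\notin a\mathbb Z^d,\\ 0,&\text{otherwise.}\end{cases}\tag{2}
$$
For $d=1$ and $a=2$ this is the single-band Hamiltonian of Ref. [3] with two additional couplings $t'$ and $V'$, both of which will be small. The model to be realized is
$$
H_{tJ}=-t^*\sum_{\langle ij\rangle,\sigma}(\hat f^\dagger_{i\sigma}\hat f_{j\sigma}+\mathrm{H.c.})+\sum_{\langle ij\rangle}\Big[J\Big(\mathbf S_i\cdot\mathbf S_j-\frac{\nu_i\nu_j}4\Big)+W\nu_i\nu_j\Big]-\frac{\alpha J}2\sum_i\sum_{j\ne k}b^\dagger_{ik}b_{ij}.\tag{3}
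$$
The $\hat f$ are fermions without double occupancy and with density $\nu_i$. The sites $j,k$ are neighbors of $i$, and $b_{ij}=(\hat f_{i\downarrow}\hat f_{j\uparrow}-\hat f_{i\uparrow}\hat f_{j\downarrow})/\sqrt2$. The standard $t$–$J$ model has $\alpha=W=0$. The model with the usual three-site terms has $\alpha=1$.

Put $t=\max_p|t_p|$, $\kappa=t^2/V$, and
$$A_0=\sum_pt_p^2,\qquad A=\sum_pt_pt_{a-p},\qquad B=\sum_pt_p^2t_{a-p}^2 .$$
We assume $B>0$. The exchange and the three-site coefficient will be
$$
J=\frac{A^2+8B}{UV^2},\qquad\alpha=\frac{A^2}{A^2+8B}.\tag{4}
$$
For arbitrary real ratios $t^*/J$ and $W/J$ we choose
$$
t'=-t^*-\frac A{2V-U},\qquad V'=W+A_0\Big(\frac1V+\frac4{3V-U}-\frac4{2V-U}\Big),\qquad V''=\Gamma\kappa ,\tag{5}
$$
with a positive constant $\Gamma$ fixed below. The small parameter is
$$
\epsilon=\frac UV+\Big(\frac{tV}{U^2}\Big)^2 .\tag{6}
$$
For example, $t/U=\lambda^3$ and $V/U=\lambda^{-2}$ give $\epsilon=2\lambda^2$. For small $\epsilon$ we have $J\ll\kappa\ll t\ll U\ll V$ and $V'\approx A_0/3V$, so all interactions are repulsive.

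Two cases deserve mention.

- For $a=2$ one has $J=9t^4/UV^2$ and $\alpha=1/9$.
- For $a=6$ and $t_3^2+2t_1t_5=0$ one has $A=0$. This gives the standard $t$–$J$ model, with $J=12t_3^4/UV^2$ and $t^*=-t'$.

More generally, equal $t_p$ give $\alpha=a/(a+16)$, and for $a\ge6$ varying $t_1$ lowers $\alpha$ continuously to zero. Every $\alpha\in[0,1)$ therefore occurs.

The physical picture is simple. For $V\gg U$ the electrons form a crystal of spacing $a$ and avoid the repulsion $V$ by sharing its sites, as in a cluster crystal [11]. A singly occupied crystal site carries a spin. A doubly occupied one is spinless and plays the role of a hole, so that $\nu_i=2-n_i$.

An electron tunneling between two spins meets a barrier $V$. An electron leaving a doublon is repelled from both sides and meets a barrier $2V-U$. The effective hopping thus depends on the occupations, and the part that moves holes can be cancelled while the exchange survives. The large-$V$ expansion of the chain [12] and fourth-order exchange in charge-ordered states [13] are the closest earlier calculations known to us. What has to be shown is that nothing besides (3) survives on the scale $J$, and that the crystal forms for every doping.

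To state the result, call a site occupied if $n_x\ge1$, and let a *cube* be any translate of $\{0,\dots,a-1\}^d$. There are two kinds of *defects*:

- cubes that do not contain exactly one occupied site;
- pairs of occupied sites with $|x-y|=a$ and $x-y\notin a\mathbb Z^d$.

Their numbers are $\mathcal N_1$ and $\mathcal N_2$, and $\mathcal N=\mathcal N_1+\mathcal N_2$. Let $P$ project on $\mathcal N=0$. We will see that these states are the $a^d$ perfect crystals, in which the occupied sites are exactly a coset of $a\mathbb Z^d$. Define $\hat H=\sum_x\Pi_xh_x$. Here $h_x$ collects the terms of (3) centered at $x$ on the lattice $x+a\mathbb Z^d$, and $\Pi_x$ requires that $x$ be occupied with no defect within a fixed distance. On the range of $P$, $\hat H$ consists of $a^d$ copies of $H_{tJ}$.

**Theorem.** *Fix $d$, $a$ and the ratios $t_p/t$, $t^*/J$, $W/J$. There are constants $\Gamma,C,\epsilon_0,L_0$ such that for $\epsilon<\epsilon_0$ and $L\ge L_0$ a translation-invariant, number-conserving unitary $\mathcal U$ gives*
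$$
\mathcal UH\mathcal U^\dagger=E_*+\hat H+H_{\rm def}+H_{\rm err},\tag{7}
$$
$$
H_{\rm def}\ge\kappa\,\mathcal N,\qquad H_{\rm def}P=0,\qquad\|H_{\rm err}\|\le C\epsilon JN ,
$$
*where $E_*$ is linear in $N$ and $N_e$. The unitary changes a local operator by $O(t/U)$, uniformly in $L$. For $N/a^d\le N_e\le2N/a^d$ this has two consequences.*

*(i) At fixed $L$ and for $\epsilon\to0$, the lowest eigenvalues of $(H-E_*)/J$ converge to the complete spectrum of $H_{tJ}/J$ with $2N/a^d-N_e$ fermions, each level $a^d$ times. All other eigenvalues diverge. The spin and density correlation functions of the low-lying states converge for times of order $1/J$.*

*(ii) Let $\epsilon\to0$ and $L\to\infty$ at arbitrary relative rates, with $2-a^dN_e/N\to\nu$, at a temperature $\Theta J$ with fixed $\Theta\ge0$. The free energy of $(H-E_*)/J$ per crystal site converges to that of $H_{tJ}/J$ at density $\nu$. Every local limit of the Gibbs states is a mixture of the $a^d$ translates of an equilibrium state of $H_{tJ}$.*

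We begin the proof with the interaction energy. Let $N_{\rm occ}$ be the number of occupied sites. Since $\sum_xn_{x\uparrow}n_{x\downarrow}=N_e-N_{\rm occ}$, we have $H=H_0+T+K$ up to a contribution to $E_*$. Here $T$ contains the $t_p$, $K$ contains $t'$, $V'$ and $V''$, and
$$
H_0=V\sum_{\{x,y\}:\,0<|x-y|<a}n_xn_y+U\Big(\frac N{a^d}-N_{\rm occ}\Big).\tag{8}
$$
Distribute each term of (8) equally among the cubes containing it. A cube with $m$ occupied sites receives zero if $m=1$. In general it receives at least $a^{-d}[U(1-m)+Vm(m-1)/2]$. For $V\ge2U$, $H_0$ is therefore a sum of nonnegative cube energies, and
$$
H_0\ge Ua^{-d}\mathcal N_1 .\tag{9}
$$
We need three geometric facts.

(a) *Away from defective cubes, every hop in $T$ raises $H_0$ by at least $V-U$.* Let the hop go from $x$ to $y$. The site $y$ is empty, since it shares a cube with $x$. Some cube contains $y$ but not $x$, and it holds an occupied site. The hop thus creates a pair costing at least $V$, while $N_{\rm occ}$ rises by at most one.

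(b) *If two configurations agree outside a bounded region, and neither has a defective cube meeting that region, they have the same occupied sites.* Otherwise take the lexicographically first site where the occupied sets differ. The cube having it as its last site would contain different numbers of occupied sites in the two configurations.

(c) *Away from all defects, the occupied sites form part of a perfect crystal.* If $x$ is occupied, the cube $x+ae-\{0,\dots,a-1\}^d$ contains an occupied site $y$. We have $|y-x|\le a$, and $|y-x|<a$ would give a defective cube. Thus $|y-x|=a$, and the absence of defects of the second kind forces $y=x+ae$. The same holds for $-e$. Every site off this coset shares a cube with a site on it, and is therefore empty.

Next we perform a local canonical transformation of the type used in Refs. [1,14]. For a local operator $O$, let $\bar O$ be its part commuting with $H_0$, and define $\mathcal LO$ by dividing each remaining matrix element by its energy difference. Then $[H_0,\mathcal LO]=O-\bar O$.

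The terms of $H_0$ commute and have finite range, so $\bar O$ and $\mathcal LO$ are local. The energy differences are $m_1V+m_0U$, with bounded integers $m_0,m_1$. For large $V/U$ they are zero or at least $U$ in modulus. Hence $\|\mathcal LO\|\le C\|O\|/U$, with $C$ depending only on the size of the support.

Count $T$ as first order and $K$ as second order. Let $O_k$ be the term of order $k$ produced by conjugating $H$ with $\exp(\mathcal S_1+\dots+\mathcal S_{k-1})$, and set $\mathcal S_k=\mathcal LO_k$ and $D_k=\bar O_k$. We take $\mathcal U=e^{\mathcal S}$ with $\mathcal S=\mathcal S_1+\dots+\mathcal S_5$.

Give each Hermitian bond term of $T$ and $K$ its own formal variable, and call a monomial in these variables a *cluster*. Commutators of disjointly supported terms vanish, so only $O(N)$ clusters of bounded diameter contribute. A cluster of order $k$ gives a local term of norm $O((t/U)^k)$ in $\mathcal S_k$. In $D_k$ it gives a local term of norm $O(U(t/U)^k)$, which by itself commutes with $H_0$. The large scale $V$ does not enter these bounds, because commutators with $H_0$ are eliminated by $[H_0,\mathcal LO]=O-\bar O$.

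Now apply Taylor's formula for $e^{\mathcal S}He^{-\mathcal S}$ with the sixth-order integral remainder. That remainder is an average of unitary conjugates of a sum of $O(N)$ local terms. Thus
$$
\mathcal UH\mathcal U^\dagger=H_0+\sum_{k=1}^5D_k+O(Nt^6/U^5),\tag{10}
$$
and the error is $O(\epsilon JN)$ by (4) and (6). Moreover $\|\mathcal UO\mathcal U^\dagger-O\|\le\|[\mathcal S,O]\|=O(t/U)$ for local $O$.

We now evaluate (10) on a perfect crystal. By (b), each cluster term preserves the occupied sites. As $a$ is even, these all lie on one sublattice of the bipartite lattice. An odd number of hops in $T$ changes the number of electrons on that sublattice, so $D_1P=D_3P=D_5P=0$.

For the even orders, let $R$ be the inverse of $H_0$ on the complement of its kernel, extended by zero, and put
$$G=K-TRT .$$
The following identities between formal series hold for each cluster separately. The Bloch wave operator [15] is $\Omega=P+\Omega_1+\Omega_2+\dots$, with
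$$
\Omega_1=-RTP,\qquad\Omega_2=-RGP,\qquad\Omega_3=-R(T\Omega_2+K\Omega_1-\Omega_1PGP).
$$
The Bloch Hamiltonian is $H_B=P(T+K)\Omega$. The columns of $\Omega$ and of $e^{-\mathcal S}P$ span the same invariant subspace, so $\sum_kD_kP=Z^{-1}H_BZ$ with $Z=Pe^{-\mathcal S}P$. Since $P\mathcal S_kP=0$, we have $Z=P-\frac12PTR^2TP+\dots$. Collecting orders gives
$$
D_2P=PGP,\qquad D_4P=-PGRGP+PTRKRTP-\tfrac12\{PTR^2TP,\,PGP\}.\tag{11}
$$

Consider first $PGP$. Let $i$ and $j=i\pm ae$ be neighboring crystal sites. An electron hopping from $i$ onto the segment between them feels $V$ only from these two sites. The intermediate energy is $Vn_j$ if $n_i=1$, and $V(1+n_j)-U$ if $n_i=2$. If the electron returns, the resulting bond energies $u(n_i,n_j)$, including $V'$, are
$$
u(1,1)=V'-\frac{2A_0}V,\qquad u(1,2)=2V'-\frac{A_0}{2V}-\frac{2A_0}{2V-U},\qquad u(2,2)=4V'-\frac{4A_0}{3V-U}.
$$
By (5), $u(2,2)-2u(1,2)+u(1,1)=W$. Thus $u=W\nu_i\nu_j$, up to a constant and a term linear in $n_i+n_j$. These are of order $\kappa$ and go into $E_*$.

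If the electron continues to $j$, the crystal is preserved only for $n_i=2$, $n_j=1$. This process gives
$$-\Big(t'+\frac A{2V-U}\Big)\sum_\sigma c^\dagger_{j\sigma}c_{i\sigma}=t^*\sum_\sigma c^\dagger_{j\sigma}c_{i\sigma}.$$
Introduce $f_{i\uparrow}=c^\dagger_{i\downarrow}$ and $f_{i\downarrow}=-c^\dagger_{i\uparrow}$, which leaves the spin operators unchanged. The last expression becomes the hopping term of (3).

In $D_4P$, every resolvent that follows a single hop out of the crystal is $O(1/V)$ by (a). The last two terms of (11) are therefore $O(t^4/V^3)=O(\epsilon J)$ per cluster. The same bound holds in $PGRGP$ for intermediate states in which two occupied sites are closer than $a$, since their energy is at least $V-2U$.

It remains to list the other states reached by $G$. A site off the crystal is closer than $a$ to at least two crystal sites, and an electron can stay there without paying $V$ only if all of them are empty. Two hops can empty at most two crystal sites. This leaves exactly two possibilities, both with $H_0=U$.

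In the first, one electron moves from a singly occupied site $i$ to a singly occupied neighbor $j$. The matrix element of $G$ is
$$-\tau\sum_\sigma c^\dagger_{j\sigma}c_{i\sigma}=\sqrt2\,\tau f^\dagger_{i\uparrow}f^\dagger_{i\downarrow}b_{ij},\qquad\tau=t'+\frac AV=\frac A{2V}+O(\epsilon\kappa).$$
The vacancy at $i$ can be refilled from any doubly occupied neighbor $k$, including $k=j$. The contribution to $-PGRGP$ is
$$
-\frac{2\tau^2}U\sum_i\sum_{j,k}b^\dagger_{ik}b_{ij}.\tag{12}
$$

In the second, two singly occupied neighbors $i$ and $j$ both give their electron to the same site $y=i+pe$ between them. Either electron can move first, with intermediate energy $V$ in both cases. The two orders add, and the matrix element is
$$-\frac{2t_pt_{a-p}}V\sum_{\sigma\sigma'}c^\dagger_{y\sigma'}c_{j\sigma'}c^\dagger_{y\sigma}c_{i\sigma}.$$
It annihilates triplets and has modulus $2\sqrt2\,|t_pt_{a-p}|/V$ on the singlet. States with different $y$ are orthogonal, and each can return only by refilling $i$ and $j$. The contribution is
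$$
-\frac{8B}{UV^2}\sum_{\langle ij\rangle}b^\dagger_{ij}b_{ij}.\tag{13}
$$

We have $b^\dagger_{ij}b_{ij}=\nu_i\nu_j/4-\mathbf S_i\cdot\mathbf S_j$, and each bond occurs twice among the terms $j=k$ of (12). Hence (12) and (13) add up to the exchange and three-site terms of (3), with the coefficients (4) and an error $O(\epsilon J)$ per site.

We still have to show that defects cannot lower the energy. Set aside the $V''$ term of $D_2$, which is at least $\Gamma\kappa\mathcal N_2$. Subtract the order-$\kappa$ part of $E_*$ in the form of on-site terms.

Each remaining cluster term commutes with $H_0$, and hence with the sum of the cube energies in a fixed neighborhood of the cluster. It therefore commutes with the projector on the absence of defective cubes in that neighborhood. On the range of this projector it preserves the occupied sites, by (b). So it splits into three orthogonal blocks.

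1. *A defective cube is nearby.* These blocks have norm $O(t)$. Their sum is at least $-Ct\,\mathcal N_1$.

2. *Only defects of the second kind are nearby.* By (a), $D_1$ vanishes here and all denominators in $D_2$ are at least $V-U$. The higher orders are $O(t^3/U^2)=O(\sqrt\epsilon\,\kappa)$. For small $\epsilon$ the sum is at least $-C_1\kappa\,\mathcal N_2$, with $C_1$ independent of $\Gamma$.

3. *No defect is nearby.* By (c), the term acts as it does on a perfect crystal, where we have just computed it. We put the $O(\epsilon J)$ corrections into $H_{\rm err}$.

In the third case, pieces belonging to the same $h_x$ carry projectors for slightly different neighborhoods. Replacing these by $\Pi_x$ produces $\hat H$. The replacement changes only a bounded number of terms near each defect. Each of them has norm $O(\kappa)$, independently of $\Gamma$, and commutes with the projectors. It therefore only increases $C$ and $C_1$.

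Let $H_{\rm def}$ collect $H_0$, the $V''$ term and all the terms located near defects. It annihilates $P$, and by (9)
$$
H_{\rm def}\ge(Ua^{-d}-Ct)\,\mathcal N_1+(\Gamma-C_1)\kappa\,\mathcal N_2 .
$$
With $\Gamma=C_1+1$ and small $\epsilon$, this proves (7).

The two consequences follow quickly. The operator $\hat H+H_{\rm def}$ commutes with $P$. It equals the copies of $H_{tJ}$ on the range of $P$, and is at least $\kappa-CJN$ on the complement. Since $\kappa/J\to\infty$, Weyl's inequality gives the spectral statement in (i). Duhamel's formula and the bound on $\mathcal UO\mathcal U^\dagger-O$ give the statement on correlation functions.

For (ii) we use the Gibbs variational principle [16] with the usual equivalence of ensembles. The free energy $\varphi$ of $H_{tJ}/J$ at density $\nu$ is the minimum of energy minus $\Theta$ times entropy, per site, over translation-invariant states of that density. The minimizers are the equilibrium states.

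The $t$–$J$ Gibbs state on one crystal, rotated by $\mathcal U^\dagger$, is a trial state for $H$. It shows that the upper limit of our free energy is at most $\varphi$.

Conversely, rotate the Gibbs state of $H$ by $\mathcal U$. At $\Theta=0$ we take the uniform mixture of ground states. The entropy is at most $N\ln4$, so (7) and the upper bound give $\langle\mathcal N\rangle/N\le CJ/\kappa\to0$. Any local limit is thus translation invariant and free of defects. By (c) it is a mixture of the $a^d$ translates of a translation-invariant $t$–$J$ state of density $\nu$.

Along the chosen subsequence, $\langle\hat H\rangle/J$ per crystal site converges to the energy density of this state. By subadditivity, its entropy density is at least the upper limit of the finite-volume entropies per crystal site. Since $H_{\rm def}\ge0$, its free energy is at most the lower limit of ours. The variational principle now forces equality throughout, and the limit is an equilibrium state. Finally, $\mathcal U$ does not affect local limits. This completes the proof.

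We turn to the Mott side of the CDW instability, where $U$ is the largest interaction. Write $h$, $s$, $d$ for empty, singly and doubly occupied sites. In the chain of Ref. [3] the process $hss\to hdh$ costs $U-2V$. The expansion about bare holes therefore breaks down at $U=2V$, just where the doped spectra were compared. Such $hdh$ trions have been found numerically as low-lying complexes in doped Hubbard systems [17]. We show that a second-neighbor repulsion makes them the carriers of a controlled limit.

Take a ring with nearest-neighbor hopping $t$, repulsions $U,V_1,V_2$, and $N-N_h$ electrons, where $0<N_h\le N/5$. Assume
$$
0<\beta<\min(V_2,\ V_1-2V_2),\qquad\beta=2V_1-V_2-U .\tag{14}
$$
For small $V_2$ this is the strip $2V_1-2V_2<U<2V_1-V_2$, which borders on the CDW phase.

As in Hubbard's treatment of generalized Wigner lattices [18], we consider charges in windows of consecutive sites. Let $Q_k(x)=\sum_{r=1}^k(1-n_{x+r})$ and $F_k=\frac12\sum_xQ_k(Q_k-1)$. Let $[\,\cdot\,]$ count occurrences of a pattern, with mirror images identified. Put $w=V_1-2V_2$. Expanding the squares shows that, up to a function of $N$ and $N_h$, the interaction energy is
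$$H_0=wF_2+V_2F_3+\beta([h]-2[d]).$$

Let $N_b$ count the holes with no adjacent doublon. Counting neighbors gives
$$2[d]=[dh]+[ds]+2[dd],\qquad[dh]=[h]-N_b+[dhd],\qquad F_2=[ds]+3[dd]+[hh].$$
Therefore
$$
H_0=(w-\beta)[ds]+(3w-2\beta)[dd]+w[hh]+\beta N_b+\big(V_2F_3-\beta[dhd]\big).\tag{15}
$$
A window $dhd$ contributes 1 to $F_3$. Under (14), Eq. (15) is thus a sum of nonnegative local terms. They all vanish precisely when each doublon lies between two holes, each hole touches exactly one doublon, and the patterns $hh$ and $hsh$ are absent. The ground configurations therefore consist of $N_h$ trions $hdh$, separated from each other by at least two spins.

Let $P$ now project on these configurations. A single hop either changes $[d]$ or creates a pattern $ds$, so $PTP=0$. We hold $U,V_1,V_2$ fixed, repeat the transformation (10) to second order, and absorb the terms near violated constraints into (15) as before. This gives a decomposition of the form (7), with an error $O(t^3N)$ and a defect cost independent of $t$. The low-energy Hamiltonian is $-PTRTP$.

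Its terms that preserve the charge configuration are finite-range interactions between trions, of order $t^2$, and Heisenberg couplings. The latter equal $J=4t^2/(U-V_1)$ away from the trions and are modified on the two nearest bonds on each side.

To change the charge configuration in two hops, one must remove a pair $hd$ from a trion and attach a new pair on the other side of the remaining hole. Two hops that merely displace a hole or doublon either cancel or leave a pattern $ds$. The only motion is thus
$$hdh\,ss\ \leftrightarrow\ ss\,hdh ,$$
with the two spins in a singlet. It proceeds through a bare hole, at energy $\beta$, or through $hdhdh$, at energy $V_2-\beta$. The two hops act on disjoint bonds and commute, and each has modulus $\sqrt2\,t$. The amplitude $t^*$ of this motion therefore satisfies
$$
|t^*|=2t^2\Big(\frac1\beta+\frac1{V_2-\beta}\Big),\qquad\frac J{|t^*|}=\frac{2\beta(V_2-\beta)}{V_2(U-V_1)} .\tag{16}
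$$
The ratio does not depend on $t/U$. For $U:V_1:V_2=16:11:4$, an interaction which is monotone and positive definite, it equals $0.4$. It stays below $1/2$ throughout (14), because $U-V_1>V_2$ there. The effective model is $t$–$J$-like rather than equal to (3), since its carriers are extended and move only across singlets.

In summary, a static, translation-invariant single-band Hubbard model with repulsive interactions has the $t$–$J$ model as a strong-coupling limit for every $J/t^*$, every doping and every dimension. This establishes, with controlled errors, the possibility raised in Ref. [3], and removes the restrictions to one dimension and to $J/t\lesssim1$. The mechanism is different from the one proposed there: the repulsion slows down the carriers.

The exact realization has a price. It requires $V\gg U$ and the tuning (5), its energy scale $J$ is small, and we have not estimated $\epsilon_0$ numerically. For the usual ordering $U>V_1>V_2$, a finite ratio of exchange to hopping survives at strong coupling in an open parameter region next to the CDW instability, without any tuning. Whether the full range of $J/t^*$ can be reached with that ordering remains open.
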